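# The exact price of finite memory for reconstruction on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit is broadcast down a tree of branching number $b$ through binary symmetric channels of correlation $\theta$. Belief propagation recovers information about it when $b\theta^2>1$. Evans, Kenyon, Peres and Schulman conjectured that message passing with a fixed alphabet cannot reach this threshold. Jain, Koehler, Liu and Mossel proved this for regular trees and level-constant rules, placing the gap between two unspecified powers of the alphabet size $L$. We prove the conjecture for arbitrary rules on every bounded-degree tree with $b>1$, and on Galton–Watson trees with finite offspring variance. In all these cases the gap is $\Theta(L^{-2})$. For every fixed $L$, we also find the exact threshold on regular trees in the limit of large degree.

## 1. The problem and the results

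Let $T$ be an infinite, locally finite tree with root $\rho$, and let $|v|$ be the depth of a vertex $v$. Fix $\theta\in(0,1)$. The spin $\sigma_\rho$ is uniform on $\{\pm1\}$. Each child independently copies its parent's spin with probability $(1+\theta)/2$ and flips it otherwise.

An *$L$-scheme of depth $n$* passes messages $Y_v\in\{1,\dots,L\}$ towards the root. If $|v|=n$, then $Y_v$ is a function of $\sigma_v$. If $|v|<n$, then $Y_v$ is a function of the children's messages. These functions may be independently randomized, and may depend arbitrarily on $v,n,T$ and $\theta$.

Let $\mathrm{adv}_n$ be the supremum of $E[\sigma_\rho\hat\sigma(Y_\rho)]$ over all such schemes and all guesses $\hat\sigma\in\{\pm1\}$. It is nonincreasing in $n$, because a vertex can simulate its subtree. Define
$$\theta_L(T)=\inf\{\theta\in(0,1):\ \lim_n \mathrm{adv}_n>0\},\qquad \inf\emptyset=1 .$$

A *cutset* is a finite set of vertices meeting every infinite ray from $\rho$. The branching number is
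$$\mathrm{br}(T)=\sup\Big\{\lambda:\ \inf_{\text{cutsets }\Pi}\ \sum_{v\in\Pi}\lambda^{-|v|}>0\Big\}.$$
The $d$-ary tree $T_d$ has branching number $d$.

### Previous results

With unrestricted messages, the threshold is the Kesten–Stigum bound $\mathrm{br}(T)\theta^2=1$ [KS, BRZ, EKPS]. Evans, Kenyon, Peres and Schulman [EKPS] conjectured that no finite alphabet attains it; see also [M2, Conjecture 1]. Mossel [M1] treated one-bit messages with a single odd rule on periodic trees.

The best result I know of is due to Jain, Koehler, Liu and Mossel [JKLM]. On $T_d$, with the same rule at all vertices of a level, they show that the critical flip probability falls short of the Kesten–Stigum value by an amount between $L^{-C_d}$ and $L^{-c_d}$, for some $c_d,C_d>0$. This leaves open the true exponent, vertex-dependent rules, and irregular trees.

### New results

**Theorem 1 (sharp rate).** There are absolute constants $c,C>0$ such that for all $d\ge2$ and $L\ge2$,
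$$\frac{c}{L^2}\le d\,\theta_L(T_d)^2-1\le\frac{C}{L^2}.$$

Thus, as $\gamma\to0$, reconstruction at $d\theta^2=1+\gamma$ takes exactly $\frac12\log_2(1/\gamma)+O(1)$ bits per message, uniformly in $d$.

**Theorem 2 (general trees).** Suppose $b=\mathrm{br}(T)\in(1,\infty)$.

(a) For every such tree and every $L\ge90$, we have $b\,\theta_L(T)^2-1\le 8000/L^2$.

(b) If every vertex has at most $\Delta$ children, then $b\,\theta_L(T)^2-1\ge c(b,\Delta)/L^2$ for all $L\ge2$, where $c(b,\Delta)>0$.

(c) The bound in (b) holds almost surely on survival for a Galton–Watson tree with offspring variable $\xi$, where $b=E\xi>1$ and $\Delta=E\xi^2/b<\infty$.

Some restriction on the degrees is necessary in (b); see Section 7.

Let $Z$ be a standard Gaussian, and let $D_L=\inf_{|\Lambda|\le L}E\,\mathrm{dist}(Z,\Lambda)^2$ be its optimal $L$-level quantization error.

**Theorem 3 (exact threshold at large degree).** For every $L\ge2$,
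$$\lim_{d\to\infty}d\,\theta_L(T_d)^2=\frac1{1-D_L}.$$

The limit is $\pi/2$ for $L=2$. By the tables in [Max], it is about $1.235$ for $L=3$ and $1.133$ for $L=4$.

### Method and credit

Hassani and Urbanke [HU] analyse a quantized polar decoder by treating each quantized message as a channel. They do not solve the resulting density evolution. Instead they bound it from both sides with functionals that form a supermartingale and a submartingale. We follow that plan.

From [JKLM] we take the use of the posterior mean and its fourth moment, and the insight that the obstruction is the distance of an $L$-point law from a Gaussian.

The main new ingredient is a functional that contracts by a factor $1-\Omega(L^{-2})$ in a single balanced branching step, for all input channels. It includes Zolotarev's second-order distance [Z] to the whole family of centred Gaussians. A one-step inequality loses no logarithms and needs no regularity of the tree or of the rules.

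## 2. Density evolution

### Scores

For a uniform spin $\sigma$ and a finite-valued observation $Y$, the *score* is $S=E[\sigma\mid Y]$. It is a mean-zero variable in $[-1,1]$, and
$$P(Y=y\mid\sigma)=P(Y=y)\,(1+\sigma S(y)).\tag{1}$$
Write $V(S)=ES^2$ and $M(S)=ES^4$. The best guess has advantage $E|S|$, which lies between $V(S)$ and $\sqrt{V(S)}$. We use four operations on scores.

* **Edge.** If $Y_v$ has score $S_v$ for $\sigma_v$, it has score $\theta S_v$ for the parent's spin.

* **Combination.** Two conditionally independent observations with scores $A,B$ have a joint score $A\circledast B$. By (1), its law is given by
$$Ef(A\circledast B)=E\Big[(1+AB)\,f\Big(\frac{A+B}{1+AB}\Big)\Big].$$
On the right, and in ordinary sums such as $A+B$, the variables are taken independent.

* **Degradation.** A randomized function $\hat Y$ of $Y$ has score $\hat S=E[S\mid\hat Y]$. Hence $Ef(\hat S)\le Ef(S)$ for convex $f$.

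* **Attenuation.** Keep $Y$ with probability $r$, and otherwise replace it by a fresh sample from its marginal law. The new score is $rS$.

Attenuation shows that if $L$-schemes succeed at $\theta$, they succeed at every larger correlation.

### Zolotarev's distance

For mean-zero variables with finite variance, put
$$U_X(x)=E(X-x)_+,\qquad \zeta(X,X')=\int|U_X-U_{X'}|\,dx .$$
Taylor's formula gives $Ef(X)-Ef(X')=\int f''(U_X-U_{X'})$ whenever $f'$ is Lipschitz. Therefore
$$\zeta(X,X')=\sup\{|Ef(X)-Ef(X')|:\ f'\text{ is 1-Lipschitz}\}.$$
The following properties are immediate.

* $\zeta$ is a metric on laws, and $\zeta(aX,aX')=a^2\zeta(X,X')$.
* Adding the same independent mean-zero variable to both arguments does not increase $\zeta$.
* $\zeta(X,X')\ge\frac12|V(X)-V(X')|$. Equality holds when $X'$ is a degradation of $X$, since then $U_{X'}\le U_X$.

The first lemma says that combination is close to addition. Scores need not be symmetric.

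**Lemma 4.** Let $A,B$ be scores with $|A|\le\theta$, and put $Q=V(A)V(B)$. Then

(a) $V(A)+V(B)-2Q\le V(A\circledast B)\le V(A)+V(B)-\frac12(1-\theta^2)Q$;

(b) $M(A\circledast B)\le M(A)+M(B)+40Q$;

(c) $\zeta(A\circledast B,\,A+B)\le5Q$.

*Proof.* Take $A,B$ independent and write $s=A+B$, $p=AB$, $z=s/(1+p)$. Then $|z|\le1$ and $Ep^2=Q$.

(a) We have $s^2/(1+p)=s^2-s^2p+p^2s^2/(1+p)$ and $E[s^2p]=2Q$. Hence
$$V(A\circledast B)=V(A)+V(B)-E\Big[p^2\Big(2-\frac{s^2}{1+p}\Big)\Big].$$
The inner bracket is at most $2$. It equals $(2-A^2-B^2)/(1+p)$, which is at least $(1-\theta^2)/2$.

(b) The identity $(1+p)^{-3}=1-3p+p^2(6+8p+3p^2)(1+p)^{-3}$ gives
$$M(A\circledast B)=Es^4-3E[s^4p]+E[p^2(6+8p+3p^2)sz^3].$$
Here $Es^4=M(A)+M(B)+6Q$ and $E[s^4p]=E[p^2(4A^2+6AB+4B^2)]\ge0$. The last term is at most $34Q$.

(c) Let $f'$ be 1-Lipschitz. We may assume $f(0)=f'(0)=0$. Set $g(x)=xf'(x)-f(x)$. Then $g(0)=0$ and
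$$|g(x)-g(y)|\le|x-y|\max(|x|,|y|).$$
The derivative of $r\mapsto(1+r)f(s/(1+r))$ is $-g(s/(1+r))$. For $r$ between $0$ and $p$, the point $s/(1+r)$ lies between $s$ and $z$. Both lie in $[-2,2]$, and $|s-z|=|pz|\le|p|$. Therefore
$$|(1+p)f(z)-f(s)+p\,g(s)|\le2p^2 .$$
Next, $E[p\,g(A)]=E[p\,g(B)]=0$. If $|B|\le|A|$, then
$$|g(s)-g(A)-g(B)|\le2|AB|+B^2\le3|p|,$$
and the other case is symmetric. So $|E[p\,g(s)]|\le3Q$, which proves (c). ∎

Now let $B=A_1\circledast\dots\circledast A_k$ with all $|A_i|\le\theta$. Put $s=\sum_iV(A_i)$ and $Q=\sum_{i<j}V(A_i)V(A_j)\le s^2/2$. Induction on $k$ gives
$$s-2Q\le V(B)\le s,\qquad M(B)\le\sum_iM(A_i)+40Q,\qquad \zeta\Big(B,\sum_iA_i\Big)\le5Q.\tag{2}$$

## 3. Distance to the Gaussian family

Let $G_t\sim\mathcal N(0,t)$, with density $\varphi_t$ for $t>0$, and let $G_0=0$. Define
$$N(X)=\min_{t\ge0}\zeta(X,G_t).$$
The function being minimized is continuous, equals $V(X)/2$ at $t=0$, and is at least $|V(X)-t|/2$. So the minimum exists, $N(X)\le V(X)/2$, and every minimizer satisfies $t\le2V(X)$. The properties of $\zeta$ give
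$$N(aX)=a^2N(X),\qquad |N(X)-N(X')|\le\zeta(X,X'),\qquad N(X+X')\le N(X)+N(X').$$

Minimizing over $t$, instead of matching variances, forces $U_X-U_{G_t}$ to take both signs within one standard deviation of the origin. Gaussian smoothing then produces cancellation.

**Lemma 5.** Let $X\not\equiv0$ have mean zero and finite support, and let $t$ be a minimizer for $N(X)$. Then
$$t\ge \frac{V(X)^3}{9M(X)}.$$
Moreover, with $u=U_X-U_{G_t}$, we have $P(u(G_t)>0)=P(u(G_t)<0)=\frac12$.

*Proof.* For $r>0$, put $u_r=U_X-U_{G_r}$ and $F(r)=\int|u_r|$. Away from the atoms of $X$ we have $u_r''=-\varphi_r<0$, so $u_r$ has finitely many zeros. The heat equation gives $\partial_ru_r=-\varphi_r/2$. By dominated convergence,
$$F'(r)=-\tfrac12\,E\,\mathrm{sgn}\,u_r(G_r).$$
Let $m=E|X|$. If $0<r<m^2/9$ and $|x|\le\sqrt r$, then
$$2u_r(x)=E|X-x|-E|G_r-x|\ge m-3\sqrt r>0.$$
Since $P(|G_r|\le\sqrt r)>\frac12$, we get $F'(r)<0$ for such $r$. Hence $t\ge m^2/9$ and $F'(t)=0$. Finally, Hölder's inequality gives $V(X)^3\le m^2M(X)$. ∎

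Fix the absolute constants $\kappa=1/50000$ and $c_0=\varphi_\kappa(2)/8100$.

**Lemma 6.** In the setting of Lemma 5, suppose $X$ takes at most $L$ values. If $\tau\ge\kappa t$, then
$$\zeta(X+G_\tau,\,G_{t+\tau})\le N(X)-c_0\,t/L^2 .$$

*Proof.* By scaling, assume $t=1$. Let $I=[-1,1]$. Its standard Gaussian measure exceeds $0.68$, and $\frac15\le\varphi_1\le\frac25$ on $I$. By Lemma 5, each of $I\cap\{u>0\}$ and $I\cap\{u<0\}$ has Gaussian measure at least $0.18$. Each therefore has Lebesgue measure at least $0.45$.

The atoms of $X$ split $I$ into at most $2L$ intervals, on each of which $u''\le-\frac15$. Let $J$ be one of them and let $h>0$. Suppose $J\cap\{|u|\le h\}$ has measure greater than $2\ell$. Then it contains three points with consecutive gaps at least $\ell$. The second divided difference of $u$ at these points has absolute value at least $\frac1{10}$ and at most $2h/\ell^2$. Thus $\ell\le\sqrt{20h}$, and so $J\cap\{|u|\le h\}$ has measure at most $9\sqrt h$.

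Take $h=(90L)^{-2}$. Then $I\cap\{|u|\le h\}$ has measure at most $0.2$. The positive and negative parts of $u$ therefore satisfy $\int_Iu_\pm\ge h/4$. It follows that both $u_+*\varphi_\kappa$ and $u_-*\varphi_\kappa$ are at least $h\varphi_\kappa(2)/4$ throughout $I$. Hence
$$\|u*\varphi_\kappa\|_1=\|u\|_1-2\int\min(u_+*\varphi_\kappa,\ u_-*\varphi_\kappa)\le N(X)-h\varphi_\kappa(2).$$
The distance to be bounded is $\|u*\varphi_\tau\|_1$, which is at most $\|u*\varphi_\kappa\|_1$. ∎

## 4. The potential and the lower bounds

For a score $S$, define
$$W(S)=\max\big(\sqrt{M(S)},\,7V(S)\big),\qquad \Phi(S)=V(S)+W(S)+\alpha N(S),\qquad\alpha=\frac{1-\theta^2}{10}.$$
Then $\Phi(aS)=a^2\Phi(S)$ and $7V\le W\le\Phi\le2W\le14$.

Degradation does not increase $\Phi$. Indeed, it increases neither $V$ nor $M$, and it increases $N$ by at most half of the decrease in $V$.

**Proposition 7.** Put $c_1=c_0\kappa/10$, and let $0<\delta\le c_1(1-\theta^2)/L^2$. Let $A$ be a score with at most $L$ values and $|A|\le\theta$. Let $B$ be any score with $\Phi(B)\ge\Phi(A)$. Then
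$$\Phi(A\circledast B)\le\Phi(B)+(1-\delta)\Phi(A).$$

*Proof.* We may assume $A\not\equiv0$. Write $V_A,W_A$ and so on, and put $w=\min(W_A,W_B)\ge\Phi(A)/2$.

Since $5\alpha=(1-\theta^2)/2$, the variance lost in Lemma 4(a) pays for the error in Lemma 4(c). Thus
$$(V+\alpha N)(A\circledast B)\le V_A+V_B+\alpha N(A+B).\tag{3}$$
By Lemma 4(b) and $40V_AV_B\le W_AW_B$,
$$\sqrt{M(A\circledast B)}\le\sqrt{W_A^2+W_B^2+W_AW_B}\le W_A+W_B-w/4.\tag{4}$$
Also $7V(A\circledast B)\le7V_A+7V_B$. In particular, $W(A\circledast B)\le W_A+W_B$.

*Case 1: $W_A\ge14V_A$ or $W_B\ge14V_B$.* Then $7V_A+7V_B\le W_A+W_B-w/2$. Together with (4), this gives $W(A\circledast B)\le W_A+W_B-w/4$. Add (3) and use the subadditivity of $N$ to obtain
$$\Phi(A\circledast B)\le\Phi(A)+\Phi(B)-\Phi(A)/8.$$
This suffices because $\delta\le1/8$.

*Case 2: $W_A<14V_A$ and $W_B<14V_B$.* Both scores then satisfy $M\le196V^2$ and $V\ge\Phi(A)/28$. Let $t$ and $\tau$ be minimizers for $N(A)$ and $N(B)$. Lemma 5 gives
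$$t,\tau\ge\frac{\Phi(A)}{9\cdot196\cdot28}\ge\kappa\,\Phi(A).$$
Since $t\le2V_A\le\Phi(A)$, we have $\tau\ge\kappa t$. By Lemma 6,
$$\begin{aligned}N(A+B)&\le\zeta(A+B,\,A+G_\tau)+\zeta(A+G_\tau,\,G_{t+\tau})\\&\le N(B)+N(A)-c_0\kappa\,\Phi(A)/L^2 .\end{aligned}$$
Insert this in (3) and add $W(A\circledast B)\le W_A+W_B$. ∎

Consider any $L$-scheme of depth $n$, and write $\Phi_v=\Phi(S_v)$. Let $|v|<n$. If $v$ has no children, then $\Phi_v=0$. Otherwise list its children as $v_1,\dots,v_k$ in decreasing order of $\Phi$.

Combine the scores $\theta S_{v_i}$ in this order. Every partial combination has $\theta S_{v_1}$ as a degradation, so its potential is at least $\theta^2\Phi_{v_1}$. Proposition 7 therefore applies at each step. Since $S_v$ is a degradation of the full combination,
$$\boxed{\ \Phi_v\le\theta^2\Big(\Phi_{v_1}+(1-\delta)\sum_{i\ge2}\Phi_{v_i}\Big).\ }\tag{5}$$

**Proof of the lower bound in Theorem 1.** Let $\delta=c_1/(4L^2)$, and suppose $d\theta^2\le1+\delta/2$. Then $\theta^2\le3/4$, so (5) applies. From each level to the one above it, the maximum of $\Phi$ is multiplied by at most $d\theta^2(1-\delta/2)<1$. Hence $\mathrm{adv}_n\to0$. ∎

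**Proof of Theorem 2(b).** Choose $K\ge1$ with $1+\Delta e^{-K}\le\sqrt b$. Put
$$\delta=c_1(1-b^{-1/2})/L^2,\qquad\varepsilon=\delta/K,\qquad p=1+\varepsilon\le2 .$$
Suppose $b\theta^2<b^{\varepsilon/4}$. Then $\theta^2\le b^{-1/2}$, so (5) applies.

The exponent conjugate to $p$ is $q=p/\varepsilon$, and $(1-\delta)^q\le e^{-K}$. If $v$ has $d_v$ children, Hölder's inequality turns (5) into
$$\Phi_v^p\le\theta^{2p}\,(1+d_ve^{-K})^{\varepsilon}\sum_i\Phi_{v_i}^p.\tag{6}$$
The coefficient is at most $r=\theta^{2p}b^{\varepsilon/2}$, and
$$rb=(b\theta^2)^p\,b^{-\varepsilon/2}<1 .$$

Fix a cutset $\Pi$. By König's lemma, only finitely many vertices can be reached from $\rho$ without meeting $\Pi$. For all large $n$, iterating (6) therefore gives, for every scheme,
$$\Phi_\rho^p\le14^p\sum_{v\in\Pi}r^{|v|}.$$
Since $1/r>b$, the infimum of the right side over $\Pi$ is zero. So $\mathrm{adv}_n\to0$, and
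$$b\,\theta_L(T)^2\ge b^{\varepsilon/4}\ge1+\tfrac14\varepsilon\ln b.\qquad∎$$

**Proof of Theorem 2(c).** Almost surely on survival, $\mathrm{br}(T)=E\xi$ [Ly]. Use the same parameters as in (b). By (6), every scheme satisfies $\Phi_\rho^p\le14^pH_n$, where
$$H_n=\sum_{|v|=n}\ \prod_{u\text{ a strict ancestor of }v}\theta^{2p}(1+d_ue^{-K})^\varepsilon .$$
Jensen's inequality for the size-biased offspring law gives
$$EH_n=\big(\theta^{2p}E[\xi(1+\xi e^{-K})^\varepsilon]\big)^n\le\big(\theta^{2p}\,b\,(1+\Delta e^{-K})^\varepsilon\big)^n\le(rb)^n.$$
Thus $H_n\to0$ almost surely. Since $H_n$ increases with $\theta$, this holds simultaneously for all $\theta$ with $b\theta^2<b^{\varepsilon/4}$. ∎

## 5. A matching scheme on every tree

For a mean-zero variable $X$, put
$$e_L(X)^2=\inf_{|\Lambda|\le L}E\,\mathrm{dist}(X,\Lambda)^2,\qquad R_L(X)=V(X)-e_L(X)^2.$$
Every degradation $\hat S$ of a score $S$ to $L$ symbols satisfies
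$$V(\hat S)=V(S)-E(S-\hat S)^2\le R_L(S).$$
Reporting the nearest point of an optimal set $\Lambda$ attains equality.

We need a case of Pierce's lemma (see [GL]):
$$e_L(X)^2\le64\sqrt{M(X)}/L^2.\tag{7}$$
To prove it, scale so that $M(X)=1$, and let $k=\lceil L/2\rceil$. Round $\psi(x)=x/(1+|x|)$ towards zero to a multiple of $1/k$, and apply $\psi^{-1}$. This uses $2k-1\le L$ values and moves $x$ by at most $(1+|x|)^2/k$. Since $E(1+|X|)^4\le16$, (7) follows.

**Proof of Theorem 2(a).** Put $\varepsilon=4000/L^2\le\frac12$. It suffices to reconstruct whenever $b\theta^2(1-\varepsilon)>1$, because $(1-\varepsilon)^{-1}\le1+2\varepsilon$.

Choose $\lambda<b$ with $\lambda\theta^2(1-\varepsilon)\ge1$. By max-flow min-cut [Ly], there is a function $\mu$ on the vertices such that
$$\mu(\rho)>0,\qquad0\le\mu(v)\le\lambda^{-|v|},\qquad\mu(v)=\sum_i\mu(v_i).$$
Define target variances
$$x_v=\frac{\varepsilon}{8\lambda}\,\lambda^{|v|}\mu(v).$$
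For each $n$ we construct messages, from level $n$ upwards, satisfying
$$V(S_v)=x_v,\qquad M(S_v)\le40x_v^2.\tag{8}$$
This gives $\mathrm{adv}_n\ge x_\rho>0$ for every $n$.

At level $n$, send $\sigma_v$ through a binary symmetric channel of correlation $\sqrt{x_v}$. A vertex with $x_v=0$ sends a constant. At any other vertex, put
$$a_i=\theta^2x_{v_i},\qquad s=\sum_ia_i=\lambda\theta^2x_v\le\varepsilon/8,\qquad y=1-\sum_ia_i^2/s^2.$$
It is enough to produce a message with $V\ge(1-\varepsilon)s$ and $M\le40V^2$. Indeed $(1-\varepsilon)s\ge x_v$, and attenuation lowers $V$ to $x_v$ without changing $M/V^2$.

If $y<\varepsilon$, forward the message of the child with the largest $a_i$. Its score for $\sigma_v$ has variance
$$\max_ia_i\ge\sum_ia_i^2/s\ge(1-\varepsilon)s,$$
and it satisfies $M\le40V^2$ by (8).

If $y\ge\varepsilon$, form the combined score $B$ of all the children. In (2) we have $2Q=ys^2$, so
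$$V(B)\ge s-ys^2\ge(1-\varepsilon/8)s,\qquad M(B)\le40(1-y)s^2+20ys^2\le40(1-\varepsilon/2)s^2.$$
Send an optimal $L$-symbol degradation $\hat B$. By (7), it loses variance at most $64\sqrt{40}\,s/L^2\le\varepsilon s/8$. Hence $V(\hat B)\ge(1-\varepsilon/4)s$, and
$$M(\hat B)\le M(B)\le40(1-\varepsilon/2)s^2\le40V(\hat B)^2.\qquad∎$$

On $T_d$ we may take $\mu(v)=d^{-|v|}$. The rules are then constant on each level, as in [JKLM].

## 6. The exact threshold at large degree

Fix $L$, and write $R=R_L(Z)=1-D_L$. The function $e_L$ is 1-Lipschitz in the quadratic Wasserstein distance. So $R_L$ is continuous under convergence in law together with convergence of second moments.

**Lemma 8.** For each $j$, let $B_j$ be the combination of finitely many scores $A_{j,i}$ with $|A_{j,i}|\le\eta_j$, where $\eta_j\to0$. Let $m_j>0$ be a bounded sequence such that
$$s_j:=\sum_iV(A_{j,i})\le m_j,\qquad\sum_iM(A_{j,i})=o(m_j^2).$$
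Then $\limsup_j R_L(B_j)/m_j\le R$. If $s_j=m_j\to0$, then $R_L(B_j)/m_j\to R$.

*Proof.* By passing to subsequences, assume $m_j\to m$ and $s_j/m_j\to\omega\in[0,1]$.

Suppose first that $m=0$. Lyapunov's central limit theorem gives $m_j^{-1/2}\sum_iA_{j,i}\to G_\omega$ in law, and the second moments converge. By (2), the $\zeta$-distance between this normalized sum and $m_j^{-1/2}B_j$ is at most $\frac52m_j\to0$. Testing against sines, cosines and $x^2$ shows that $m_j^{-1/2}B_j$ has the same limiting law and second moment. Hence $R_L(B_j)/m_j\to\omega R$. This also proves the last assertion.

Now suppose $m>0$, and let $s=\omega m$. By Bayes' rule,
$$B_j=\tanh\sum_i\operatorname{artanh}A_{j,i},$$
where, given $\sigma$, the $A_{j,i}$ are independent with laws tilted as in (1). Each summand is $O(\eta_j)$. Its conditional mean is $(\sigma+O(\eta_j))V(A_{j,i})$, and its conditional variance is $(1+O(\eta_j))V(A_{j,i})$. By Lindeberg's theorem, $B_j$ converges in law to
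$$B=\tanh(s\sigma+\sqrt s\,Z),$$
which is the score of the observation $\sqrt s\,\sigma+Z$. Scores are bounded, so it remains to show that $R_L(B)\le sR$.

Partition the line into at most $L$ cells $C_i$ of positive measure, and set $p_i(x)=P(x+Z\in C_i)$. Since $p_i'(x)=E[Z\mathbf 1_{\{x+Z\in C_i\}}]$,
$$\sum_i\frac{p_i'(x)^2}{p_i(x)}=V\big(E[Z\mid\text{cell of }x+Z]\big)\le R.$$
Write $p_i^\pm=p_i(\pm\sqrt s)$. The score of the cell containing $\sqrt s\,\sigma+Z$ has variance
$$\sum_i\frac{(p_i^+-p_i^-)^2}{2(p_i^++p_i^-)}\le\sum_i\Big(\sqrt{p_i^+}-\sqrt{p_i^-}\Big)^2\le2\sqrt s\int_{-\sqrt s}^{\sqrt s}\sum_i\frac{p_i'(x)^2}{4p_i(x)}\,dx\le sR.$$
The first two inequalities follow from Cauchy–Schwarz. Taking the supremum over partitions gives $R_L(B)\le sR$. ∎

**Proof of Theorem 3.**

*Impossibility.* Let $\beta>0$ satisfy $\beta R<1$. Choose $a\in(0,1)$ with $\beta(R+7a)<1$, and use the potential $\Psi=V+a\sqrt M\le2$.

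Suppose $d\theta^2\le\beta$, and suppose all children of $v$ have $\Psi(S_{v_i})\le m$, where $0<m\le2$. The scores $A_i=\theta S_{v_i}$ satisfy
$$|A_i|\le\sqrt{\beta/d},\qquad\sum_iV(A_i)\le\beta m,\qquad\sum_iM(A_i)\le\frac{(\beta m)^2}{a^2d}.$$
For all large $d$, uniformly in $m$, $\theta$ and the scores, we have $V(S_v)\le(R+a)\beta m$. Otherwise a sequence of counterexamples with $d\to\infty$ would contradict Lemma 8. By (2), for $d\ge a^{-2}$,
$$a\sqrt{M(S_v)}\le\beta m\,(d^{-1/2}+5a)\le6a\beta m.$$
Thus $\Psi(S_v)\le\beta(R+7a)m$. The maximum of $\Psi$ over a level contracts geometrically, so $\mathrm{adv}_n\to0$. Hence $\liminf_d d\,\theta_L(T_d)^2\ge1/R$.

*Achievability.* Let $\beta R>1$, $\theta^2=\beta/d$ and $K=40\beta^2$. We claim that there are $x\in(0,1)$ and $d_0$ with the following property. Whenever $d\ge d_0$, $V(S)=x$ and $M(S)\le Kx^2$, the combination $B$ of $d$ copies of $\theta S$ satisfies $R_L(B)\ge x$.

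Otherwise there would be counterexamples with $x_j\to0$ and $d_j\to\infty$. Lemma 8 with $m_j=s_j=\beta x_j$ would give $R_L(B_j)/x_j\to\beta R>1$, a contradiction.

If also $d\ge2\beta^2$, then (2) gives
$$M(B)\le K\beta^2x^2/d+20\beta^2x^2\le Kx^2.$$
Optimal quantization followed by attenuation therefore reproduces the conditions $V=x$ and $M\le Kx^2$ one level higher. Starting from scores $\pm\sqrt x$ at level $n$, we obtain $\mathrm{adv}_n\ge x$ for all $n$. Hence $\limsup_d d\,\theta_L(T_d)^2\le1/R$. ∎

**Proof of the upper bound in Theorem 1.** For $L\ge90$, apply Theorem 2(a). For $L<90$, use $\theta_L\le\theta_2$. The quantity $d\,\theta_2(T_d)^2$ is bounded in $d$ by Theorem 3. ∎

## 7. Scope of the results

**The conjecture fails without a degree restriction.** Give each vertex at depth $k^2$ exactly $2^{2k+1}$ children, for $k\ge0$, and give every other vertex one child. This tree is spherically symmetric with $2^{n+O(\sqrt n)}$ vertices at level $n$, so its branching number is $2$.

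Let $2\theta^2>1$. Forward one bit along the paths and take majorities at branching vertices, breaking ties fairly. Suppose the messages at depth $\min(n,(k+1)^2)$ have correlation at least $\frac12$ with their spins. By Hoeffding's inequality, the majority at depth $k^2$ errs with probability at most $\exp(-(2\theta^2)^{2k+1}/8)$. This is at most $\frac14$ for all $k\ge k_0(\theta)$, so the correlation stays at least $\frac12$ up to depth $k_0^2$. From there, forward a single message to the root. Thus one-bit messages attain the Kesten–Stigum threshold on this tree.

**Bounded look-ahead.** The form of the conjecture in [M2] lets a vertex store $r$ bits and read the bits stored $\ell$ generations below it. On a tree with at most $\Delta$ children per vertex, such an algorithm is simulated by an $L$-scheme with $\log_2L=r(1+\Delta+\dots+\Delta^{\ell-1})$. Theorem 2(b) therefore covers this form as well.

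**Constants.** The constants in Theorems 1 and 2 are not optimized, and those in the lower bounds are very small. We do not determine whether $L^2(d\,\theta_L(T_d)^2-1)$ converges as $L\to\infty$ for fixed $d$.
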